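\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\eps{\varepsilon}

\title[The range of the deficiency indices]{The range of the deficiency indices of a tame differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all pairs of deficiency indices of symmetric differential operators of a given order on a half-line whose coefficients lie in a Hardy field. This class includes polynomial, algebraic, and logarithmico-exponential coefficients. From order five on, the answer is strictly smaller than the list allowed by the classical inequalities. We also find all pairs of deficiency indices of operators with polynomial coefficients on the whole line. Both results come from a formula which writes the number of square integrable solutions in terms of the valences of real polynomials attached to the nodes of a tree of disks.
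\end{abstract}

\maketitle

\section{Introduction}

Which pairs $(N_+,N_-)$ are the deficiency indices of a symmetric ordinary differential operator? We answer this question for polynomial coefficients and, on a half-line, for all \emph{tame} coefficients, meaning those that lie in a Hardy field. Here are our three results. Definitions, history, and examples follow them.

\begin{Theorem*}
Let $n\geq 2$. A pair of integers $(N_+,N_-)$ is the pair of deficiency indices of a tame symmetric expression of order $n$ on $[0,\infty)$ with positive leading coefficient if and only if
$$N_+\geq\lceil n/2\rceil,\quad N_-\geq\lfloor n/2\rfloor,\quad 2N_+-N_-\leq n,\quad 2N_--N_+\leq n.$$
Each such pair is attained with polynomial coefficients.
\end{Theorem*}

\begin{Theorem*}
A pair of non-negative integers $(N_+,N_-)$ is the pair of deficiency indices of a symmetric expression with polynomial coefficients on $\R$ if and only if $N_+-N_-$ is even.
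\end{Theorem*}

\begin{Theorem*}
For a tame symmetric expression $\ell$, and for all $\lambda$ outside a finite subset of $\R$, the number of independent square integrable solutions of $\ell y=\lambda y$ is a constant plus the sum of the valences at $\lambda$ of the real polynomials attached to the real nodes of $\ell$.
\end{Theorem*}

Write $D=-i\,d/dx$ and let
$$\ell=p_nD^n+\cdots+p_1D+p_0,\qquad p_k\in C^\infty[0,\infty),$$
be formally symmetric, with $p_n$ (which is then real) nowhere zero. Let $\nu(\lambda)$ be the dimension of the space of solutions of $\ell y=\lambda y$ in $L^2(0,\infty)$. The deficiency indices of the minimal operator are $N_\pm=\nu(\pm i)$. When $p_n>0$ and $n\geq2$, the classical restrictions \cite{EM,KR2} are
\begin{equation}\label{classical}
\lceil n/2\rceil\leq N_+\leq n,\qquad \lfloor n/2\rfloor\leq N_-\leq n,\qquad N_+=n\iff N_-=n.
\end{equation}
For real differential equations the two indices agree, and Glazman \cite{Gl} showed that all the values allowed by \eqref{classical} occur. McLeod \cite{Mc} found a fourth order expression with unequal indices, Kogan and Rofe-Beketov \cite{KR1} obtained indices differing by one in higher orders, and Gilbert \cite{G2} showed that the difference can be any integer when the order is large. The deficiency index conjecture (see \cite{EM}) asserts that every pair satisfying \eqref{classical} occurs.

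The traditional way to compute $N_\pm$ is asymptotic integration, applied to coefficients that behave like powers of $x$, under hypotheses on the arrangement of the characteristic roots \cite{Dev,Ea}. Even the third order case with polynomial coefficients is involved \cite{G1}. We treat all orders and make no hypothesis on the roots. A \emph{Hardy field} is a field of germs at $+\infty$ of real functions which is closed under differentiation, and $\ell$ is \emph{tame} if the real and imaginary parts of its coefficients lie in one Hardy field. Rational and algebraic functions qualify, as do real functions built from $x$ by arithmetic operations, $\exp$, and $\log$.

The first theorem shows that the tame version of the conjecture, and hence its polynomial version, is false for every $n\geq5$, since $(n-1,\lfloor n/2\rfloor)$ is excluded. It also gives the correct replacement. We know of no earlier restriction beyond \eqref{classical} for these classes. We do not address oscillating coefficients, except to show that the excluded pairs cannot be reached with tame ones. The second theorem concerns symmetric polynomials in position and momentum, whose deficiency indices have been studied through block Jacobi matrices \cite{FSBL,KM}.

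Our view of deficiency indices as valences comes from Ferguson and Ross \cite{FR}. Following Helson \cite{He}, they identify the deficiency indices of a Toeplitz operator whose symbol is a rational real Smirnov function with the valences of the symbol on the half planes $\C_\pm$. They then find the possible valences by cutting the function into simple pieces arranged in a tree and adding over the nodes. Our count for a differential operator has a similar form. The pieces are real polynomials $q$, which are real Smirnov functions on $\C_+$, with valence
$$v_q(\lambda)=\#\{\eta\in\C_+:q(\eta)=\lambda\}$$
counted with multiplicity. The tree is made of disks in a field of germs, as in the Newton polygon method, rather than of pieces of a Riemann surface. The analytic input is a theorem of Aschenbrenner, van den Dries, and van der Hoeven \cite{ADH}.

Two familiar cases show what to expect.

\begin{Example}
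If $\ell=q(D)$ for a real polynomial $q$ of degree $d\geq1$, then $\nu=v_q$. No solution of $q(\eta)=it$ is real for real $t\neq0$, so letting $t\to\pm\infty$ gives
\begin{equation}\label{polyval}
v_q(\pm i)=\frac{d\pm\eps(q)}{2},
\end{equation}
where $\eps(q)$ is the sign of the leading coefficient if $d$ is odd and $\eps(q)=0$ if $d$ is even.
\end{Example}

\begin{Example}
Let $\ell=D^2-(1+x)^\alpha$ with $\alpha>0$, and put $\rho=(1+x)^{-\alpha/2}$. The functions $e_\eta=\rho^{1/2}\exp\big(i\int(\pm\rho^{-1}+\eta\rho)\big)$ satisfy $\ell e_\eta/e_\eta\to\pm2\eta$. When $\alpha\leq2$, so that $\rho$ is not integrable, the polynomials $\pm2\eta$ label two nodes, and their valences add up to $N_\pm=1$. When $\alpha>2$ there are no nodes and $N_\pm=2$.
\end{Example}

\section{The main valence result}

Let $\ell$ be tame of order $n\geq1$. Fix a maximal Hardy field $H$ containing the real and imaginary parts of its coefficients. The ordered field $H$ contains $\R(x)$, is real closed, and is closed under integration and exponentiation \cite{Ro}. Its elements are eventually monotone. Put $K=H+iH$. Inequalities, maxima, and minima refer to the order of $H$, and limits and integrability refer to $x\to+\infty$.

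For $f,g\in K$ with $g\neq0$, the quotient $f/g$ has a limit in $\C\cup\{\infty\}$. We write $f\prec g$, $f\preceq g$, $f\asymp g$, $f\sim g$ when this limit is, respectively, zero, finite, finite and non-zero, one. Put $g^\dagger=g'/g$. We call $f$ and $g$ \emph{congruent}, and write $f\equiv g$, if $f-g$ is integrable. Note that $f\prec g$ whenever $f$ is integrable and $g$ is not.

For $c\in K$ and a positive non-integrable $\rho\in H$, define the \emph{disk}
$$\Delta(c,\rho)=\{\xi\in K:\xi-c\preceq\rho\}.$$
The \emph{coordinate} of a point $\xi$ of this disk is $\lim(\xi-c)/\rho$. Any point of a disk can serve as its center. Two disks are nested or disjoint, so disks form a tree under inclusion. For $\eta\in\C$ put
\begin{equation}\label{test}
\gamma=c+\tfrac i2\rho^\dagger,\qquad e_\eta=\exp\Big(i\!\int(c+\eta\rho)\Big)=\rho^{1/2}\exp\Big(i\!\int(\gamma+\eta\rho)\Big).
\end{equation}
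Then $\ell e_\eta/e_\eta$ is a polynomial in $\eta$ with coefficients in $K$. We call the disk a \emph{node} if this polynomial converges to a non-constant polynomial $q(\eta)$, and we call $\deg q$ the \emph{degree} of the node. We will see that this does not depend on the choice of $c$ and $\rho$. A node is \emph{real} if $c$ can be chosen with $\gamma\in H$, and for a real node we always make such a choice.

\begin{Theorem}\label{VT}
A tame symmetric expression has finitely many nodes. The polynomials $q_1,\dots,q_r$ of its real nodes have real coefficients, and there is an integer $N_0\geq0$ such that
$$\nu(\lambda)=N_0+v_{q_1}(\lambda)+\cdots+v_{q_r}(\lambda)$$
for every $\lambda\in\C$ other than the values of the $q_j$ at their real critical points. In particular, $N_+-N_-=\sum_j\eps(q_j)$.
\end{Theorem}

The proof will also identify $N_0$. It rests on the following result from \cite[Section 7.4]{ADH}.

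\begin{Theorem}[Aschenbrenner, van den Dries, van der Hoeven]\label{basis}
If $L$ is a linear differential operator of order $n$ with coefficients in $K$, then the germs of solutions of $Ly=0$ have a basis $f_1e^{i\phi_1},\dots,f_ne^{i\phi_n}$ with $f_j\in K$ and $\phi_j\in H$, where for all $j,k$ either $\phi_j=\phi_k$ or $|\phi_j-\phi_k|\to\infty$.
\end{Theorem}

We also need four lemmas, the first of which concerns logarithmic derivatives.

\begin{Lemma}\label{log}
Let $f,u,w$ be non-zero elements of $K$.
\begin{enumerate}
\item[(a)] If $f\asymp1$, then $f^\dagger$ is integrable. Hence $f^\dagger\equiv|f|^\dagger$ for every $f$.
\item[(b)] If $u,w$ are non-integrable and $w\preceq u$, then $(u/w)^\dagger\prec u$.
\item[(c)] If $u,w,u-w$ are non-integrable, then $(u/w)^\dagger\prec u-w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a), the real and imaginary parts of $f$ are bounded and eventually monotone, so $f'$ is integrable. For the second claim, apply the first to $f/|f|$.

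For (b) it is enough to show that $r^\dagger\prec u$, where $r=|u/w|\succeq1$. If not, then $r^\dagger$ is non-integrable, so $r\to\infty$ by (a), and $|u|\leq Cr'/r$. This makes $|w|\leq Cr'/r^2$ integrable, a contradiction.

Part (c) follows from (a) if $u\asymp w$. Otherwise we may assume $w\prec u$, and (b) applies.
\end{proof}

An \emph{exponential} is a non-zero constant multiple of a germ $y=\exp(i\int\xi)$ with $\xi\in K$, and $\xi=Dy/y$ is its \emph{frequency}. We have $|y|\in H$, and exponentials with congruent frequencies have comparable moduli. A family of exponentials is \emph{separated} if no two of its frequencies are congruent.

The equation $\ell y=\lambda y$ has a separated basis. Indeed, in Theorem \ref{basis} we can use Gaussian elimination to arrange that $f_j\not\asymp f_k$ whenever $\phi_j=\phi_k$ and $j\neq k$. The quotient $fe^{i\phi}$ of two different basis elements then has frequency congruent to $(\phi-i\log|f|)'$, and $\phi-i\log|f|$ is unbounded. The frequencies $\xi_1,\dots,\xi_n$ of a separated basis $y_1,\dots,y_n$ will be called \emph{roots} of $\ell-\lambda$. We put
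$$\pi_j=p_n\prod_{k\neq j}(\xi_j-\xi_k).$$

\begin{Lemma}\label{count}
Let $y=\sum c_jy_j$ be a combination of separated exponentials with all $c_j\neq0$, and let $g=\max|y_j|$. Then $y/g$ does not tend to zero, and $y\in L^2$ only if $g\in L^2$. Consequently, $\nu(\lambda)$ is the number of square integrable members of any separated basis.
\end{Lemma}

\begin{proof}
Let $J=\{j:|y_j|\asymp g\}$ and $\phi_j=\int\Re\xi_j$. Then
$$y/g=\sum_{j\in J}b_je^{i\phi_j}+o(1)$$
with constants $b_j\neq0$. For distinct $j,k\in J$, the germ $\Im(\xi_j-\xi_k)=-|y_j/y_k|^\dagger$ is integrable, so $\psi=\phi_j-\phi_k$ has non-integrable derivative. Choose a positive non-integrable $\rho\in H$ with $\rho\leq|\psi'|$ for all these $\psi$. Since $\rho/\psi'$ is bounded and eventually monotone, integration by parts shows that $\int^X\rho e^{i\psi}$ is bounded. Therefore
$$\int^X\rho\,|y/g|^2=\Big(\sum|b_j|^2+o(1)\Big)\int^X\rho,$$
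which gives the first claim. If $g\notin L^2$, we can also require $\rho\leq g^2$, and then $y\notin L^2$.
\end{proof}

The next lemma says that the familiar formulas of asymptotic integration hold here without further hypotheses.

\begin{Lemma}\label{wronsk}
Let $y_1,\dots,y_n$ be a separated basis for $\ell-\lambda$.
\begin{enumerate}
\item[(a)] If the frequency $\xi$ of an exponential $y$ is congruent to no $\xi_j$, then
$$(\ell-\lambda)y/y\sim p_n\prod_j(\xi-\xi_j).$$
\item[(b)] There is a separated basis $z_1,\dots,z_n$ for $\ell-\bar\lambda$, with frequencies $\xi_j^*$, such that
$$|y_jz_j|\sim\frac1{|\pi_j|},\qquad \xi_j^*\equiv\bar\xi_j+i|\pi_j|^\dagger,\qquad \xi_j^*-\xi_k^*\sim\bar\xi_j-\bar\xi_k\quad(j\neq k).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
We claim that the Wronskian $W=\det(D^{k-1}y_j)$ of any $m$ separated exponentials satisfies
\begin{equation}\label{vander}
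\frac{W(y_1,\dots,y_m)}{y_1\cdots y_m}\sim\prod_{j<k}(\xi_k-\xi_j),
\end{equation}
the left side being in $K$. We have $W(y_1,\dots,y_m)=y_1^mW(u_2,\dots,u_m)$, where
$$u_j=D(y_j/y_1)=(\xi_j-\xi_1)y_j/y_1.$$
The frequencies of the exponentials $u_k$ and $u_j$ differ by
$$\xi_k-\xi_j-i\Big(\frac{\xi_k-\xi_1}{\xi_j-\xi_1}\Big)^\dagger\sim\xi_k-\xi_j,$$
by Lemma \ref{log}(c). So the $u_j$ are separated, and \eqref{vander} follows by induction. Part (a) now follows from
$$(\ell-\lambda)y=p_n\frac{W(y_1,\dots,y_n,y)}{W(y_1,\dots,y_n)}.$$

For (b), let $W=W(y_1,\dots,y_n)$, and let $W_j$ be the Wronskian with $y_j$ omitted. The complex conjugates $z_j$ of $W_j/(p_nW)$ form a basis of solutions of the adjoint equation \cite[Ch.~3]{CL}, which is $(\ell-\bar\lambda)z=0$. By \eqref{vander}, $y_j\bar z_j\in K$ and $y_j\bar z_j\sim\pm1/\pi_j$. Together with Lemma \ref{log}(a), this gives the first two formulas. Finally,
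$$\Big|\frac{\pi_j}{\pi_k}\Big|=\prod_{s\neq j,k}\Big|\frac{\xi_j-\xi_s}{\xi_k-\xi_s}\Big|,$$
so $|\pi_j/\pi_k|^\dagger\prec\xi_j-\xi_k$ by Lemma \ref{log}(c). This gives the third formula and shows that the $z_j$ are separated.
\end{proof}

Suppose that a disk $\Delta=\Delta(c,\rho)$ contains exactly $d$ roots of $\ell-\lambda$, with coordinates $\eta_j$. For $\eta$ different from these coordinates, Lemma \ref{wronsk}(a) gives
\begin{equation}\label{reduce}
\frac{(\ell-\lambda)e_\eta}{e_\eta}\sim m\prod_{\xi_j\in\Delta}(\eta-\eta_j),\qquad m=p_n\rho^d\prod_{\xi_k\notin\Delta}(c-\xi_k).
\end{equation}
Thus, whichever $\lambda$ we use, $\Delta$ is a node if and only if $d\geq1$ and $m\asymp1$. This condition depends only on the set $\Delta$. For a node, $d=\deg q$, the $\eta_j$ are the solutions of $q(\eta)=\lambda$, and $\lim m$ is the leading coefficient of $q$.

\begin{Lemma}\label{nodes}
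\begin{enumerate}
\item[(a)] Distinct nodes are disjoint. A root $\xi_j$ lies in a node if and only if $1/\pi_j$ is non-integrable.
\item[(b)] Up to congruence, the roots of $\ell-\lambda$ do not depend on the basis, and those lying in no node do not depend on $\lambda$.
\item[(c)] If $\Delta$ is a node with data $(\gamma,\rho)$ as in \eqref{test} and polynomial $q$, then the disk $\Delta^*$ with data $(\bar\gamma,\rho)$ is a node with polynomial $\overline{q(\bar\eta)}$. If $\xi_j\in\Delta$ has coordinate $\eta_j$, then $\xi_j^*\in\Delta^*$ has coordinate $\bar\eta_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For positive $\rho\in H$, put
$$h_j(\rho)=|p_n|\prod_{k=1}^n\max(\rho,|\xi_j-\xi_k|).$$
For the disk $\Delta(\xi_j,\rho)$ we have $m\asymp h_j(\rho)$. The function $h_j$ is piecewise monomial with exponents at least one, and $H$ is real closed. So $h_j(\rho_j)=1$ for a unique $\rho_j$, and $h_j(\rho)\asymp1$ only when $\rho\asymp\rho_j$. Thus $\xi_j$ lies in exactly one node if $\rho_j$ is non-integrable, and in none otherwise. Since every node contains a root, two distinct nodes cannot be nested, and so they are disjoint.

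We have $\rho_j\leq1/|\pi_j|$, with equality unless $\rho_j$ exceeds one of the non-integrable germs $|\xi_j-\xi_k|$, $k\neq j$. Hence $\rho_j$ is integrable exactly when $1/\pi_j$ is.

(b) Let $\zeta_1,\dots,\zeta_n$ be roots of $\ell-\mu$, and fix $j$. Choose a positive non-integrable $\rho$ with $\rho\prec u$ for each non-integrable $u$ among the $\xi_j-\xi_k$ and $\xi_j-\zeta_k$. This is possible because $|u|/\int|u|$ is non-integrable whenever $u$ is. On $\Delta(\xi_j,\rho)$, formula \eqref{reduce} reads
$$(\ell-\lambda)e_\eta/e_\eta\sim\pi_j\rho\,\eta.$$
If $\xi_j$ lies in no node, then $\pi_j\rho\succ1$ by (a), so the same formula holds for $\ell-\mu$. It also holds trivially if $\mu=\lambda$. In either case \eqref{reduce} shows that the disk contains exactly one $\zeta_k$, and $\zeta_k\equiv\xi_j$ by the choice of $\rho$. Nodes are unions of congruence classes and we may interchange $\lambda$ and $\mu$, so (b) follows.

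(c) For $\xi_j\in\Delta$ we have
$$\pi_j\sim\frac m\rho\prod_{\xi_k\in\Delta,\ k\neq j}\frac{\xi_j-\xi_k}{\rho}.$$
Since $m\asymp1$, Lemma \ref{log}(a) and (b) give $|\pi_j|^\dagger=-\rho^\dagger+o(\rho)$. Hence
$$\xi_j^*=\bar\xi_j-i\rho^\dagger+o(\rho).$$
The center of $\Delta^*$ is $\bar c-i\rho^\dagger$, so $\xi_j^*$ lies in $\Delta^*$ and has coordinate $\bar\eta_j$. Because $\xi_j^*-\xi_k^*\sim\bar\xi_j-\bar\xi_k$, the disk $\Delta^*$ contains no $\xi_k^*$ with $\xi_k\notin\Delta$, and the factor in \eqref{reduce} for $\Delta^*$ and $\ell-\bar\lambda$ is asymptotic to $\bar m$. Now apply \eqref{reduce} to $\Delta^*$.
\end{proof}

Note that $\Delta^*=\Delta$ exactly when $\Im\gamma\preceq\rho$, that is, when $\Delta$ is real. We also record a consequence of Lemma \ref{wronsk}(b) and Lemma \ref{nodes}(b). If $\lambda$ is real, then each $\xi_j^*$ is congruent to some $\xi_k$, and
\begin{equation}\label{selfdual}
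\xi_j^*\equiv\xi_j\quad\Longrightarrow\quad|y_j|^2\asymp1/|\pi_j|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{VT}]
The nodes are disjoint and each contains a root, so there are at most $n$ of them. By Lemma \ref{nodes}(c), a real node has a real polynomial. By Lemma \ref{count}, we must count the square integrable $y_j$. The roots lying in no node contribute a number $N_1$ which, by Lemma \ref{nodes}(b), does not depend on $\lambda$.

If $\xi_j$ lies in a node with data $(\gamma,\rho)$, then, up to a constant factor,
$$|y_j|^2=\rho\exp\Big(-2\int\Im\theta_j\Big),\qquad\theta_j=\gamma+\eta_j\rho+o(\rho).$$
This is integrable if $\Im\theta_j\geq\delta\rho$ for some constant $\delta>0$, and non-integrable if $\Im\theta_j\leq0$.

For a non-real node we have $\Im\gamma\succ\rho$, so the sign of $\Im\gamma$ decides for all of its roots. A pair $\Delta,\Delta^*$ of non-real nodes of degree $d$ therefore contributes exactly $d$.

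For a real node, $y_j\in L^2$ if $\Im\eta_j>0$ and $y_j\notin L^2$ if $\Im\eta_j<0$. If $\eta_j$ is real, then $\lambda=q(\eta_j)$ is real and, by hypothesis, $\eta_j$ is a simple zero of $q-\lambda$. Since $\xi_j^*$ lies in the same node and has the same coordinate, the root congruent to it must be $\xi_j$. By \eqref{selfdual} and Lemma \ref{nodes}(a), $y_j\notin L^2$. So a real node contributes $v_q(\lambda)$.

The formula follows, with $N_0$ equal to $N_1$ plus half the total degree of the non-real nodes. The last assertion comes from \eqref{polyval}.
\end{proof}

\section{The range on a half-line}

Theorem \ref{VT} alone does not restrict the pair $(N_+,N_-)$, since a node of degree one changes one index without changing the other. The restriction comes from the way such nodes sit in the tree.

\begin{Theorem}\label{RT}
Let $n\geq2$. The deficiency indices of a tame symmetric expression of order $n$ with $p_n>0$ satisfy
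\begin{equation}\label{range}
N_+\geq\lceil n/2\rceil,\quad N_-\geq\lfloor n/2\rfloor,\quad 2N_+-N_-\leq n,\quad 2N_--N_+\leq n.
\end{equation}
Conversely, every pair of integers satisfying \eqref{range} is attained by such an expression with polynomial coefficients.
\end{Theorem}

In the next two lemmas we use the roots of $\ell-i$. Call a disk $C$ a \emph{cluster} if it contains at least two roots, every root in $C$ lies in a node contained in $C$, and $\Delta^*\subseteq C$ for every node $\Delta\subseteq C$.

\begin{Lemma}\label{cluster}
If $n\geq2$, then every real node is contained in a cluster.
\end{Lemma}

\begin{proof}
A real node of degree at least two is itself a cluster. So let $\Delta$ be a real node whose only root is $\xi_j$. Put
$$R=\min_{k\neq j}|\xi_j-\xi_k|,\qquad C=\Delta(\xi_j,R).$$
Then $C$ contains $\Delta$ and at least two roots. Let $\xi_k\in C$ with $k\neq j$. For $s\neq j,k$ we have
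$$|\xi_k-\xi_s|\leq|\xi_k-\xi_j|+|\xi_j-\xi_s|\preceq|\xi_j-\xi_s|,$$
and so $\pi_k\preceq\pi_j$. By Lemma \ref{nodes}(a), $1/\pi_j$ is non-integrable. Hence so is $1/\pi_k$, and $\xi_k$ lies in a node $\tilde\Delta$. This node is disjoint from $\Delta$, so it does not contain $C$. Thus $\tilde\Delta\subseteq C$.

Finally, $\xi_j^*\in\Delta\subseteq C$ and $\xi_k^*-\xi_j^*\sim\bar\xi_k-\bar\xi_j\preceq R$, so $\xi_k^*\in C$. The node $\tilde\Delta^*$ contains $\xi_k^*$ and has the same radius as $\tilde\Delta$. Hence it too lies in $C$.
\end{proof}

\begin{Lemma}\label{alternate}
Let $\eps_C$ be the sum of $\eps(q)$ over the real nodes in a cluster $C$. Then $|\eps_C|\leq1$.
\end{Lemma}

\begin{proof}
For non-zero $f\in K$, put $\sigma(f)=\lim f/|f|$. Let $\Delta=\Delta(c,\rho)\subseteq C$ be a real node. By \eqref{reduce}, the sign of the leading coefficient of its polynomial is
$$\sigma(p_n)\prod_{\xi_k\notin\Delta}\sigma(c-\xi_k).$$
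The factors with $\xi_k\notin C$ are the same for all $c\in C$. Any other $\xi_k$ lies in a node $\tilde\Delta=\Delta(\tilde c,\tilde\rho)\subseteq C$ disjoint from $\Delta$. Then $c-\tilde c\succ\max(\rho,\tilde\rho)$, and Lemma \ref{log}(b) gives
$$c-\xi_k\sim c-\tilde c=\gamma-\tilde\gamma-\tfrac i2(\rho/\tilde\rho)^\dagger\sim\gamma-\tilde\gamma.$$
Since $\gamma$ is real, the factors coming from a pair $\tilde\Delta,\tilde\Delta^*$ of non-real nodes multiply to $1$. A real node $\tilde\Delta$ of degree $\tilde d$ contributes $\operatorname{sgn}(\gamma-\tilde\gamma)^{\tilde d}$. Hence, if the real nodes of odd degree in $C$ are listed in increasing order of $\gamma$, their signs $\eps(q)$ alternate. The nodes of even degree have $\eps(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RT}]
The first two inequalities are part of \eqref{classical}. For the other two, choose a cluster containing each real node and keep the maximal ones. We obtain disjoint clusters $C_1,\dots,C_M$ which together contain all the real nodes. By Theorem \ref{VT} and Lemma \ref{alternate},
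$$|N_+-N_-|=\Big|\sum_k\eps_{C_k}\Big|\leq M.$$
Let $d_C\geq2$ be the total degree of the nodes in one of these clusters $C$. The non-real nodes in $C$ come in pairs. So, by \eqref{polyval} and the proof of Theorem \ref{VT}, exactly $(d_C\mp\eps_C)/2$ of the roots of $\ell\mp i$ in the nodes of $C$ belong to solutions that are not square integrable. This integer is positive. Hence $n-N_\pm\geq M$, and
$$|N_+-N_-|\leq n-\max(N_+,N_-),$$
which is the rest of \eqref{range}.

For the converse we use examples in the spirit of \cite{G2,KR1}. Let
\begin{equation}\label{model}
\ell=(1+x)P(D)(1+x),
\end{equation}
where $P$ is a real monic polynomial of degree $n$ whose non-real zeros are simple and whose real zeros are simple or triple. On $\Delta(0,1)$ we have $\ell e_\eta/e_\eta\sim x^2P(\eta)$ for $P(\eta)\neq0$. By \eqref{reduce}, the roots of $\ell$ (we take $\lambda=0$) converge to the zeros of $P$, with multiplicity.

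If $\xi_j$ tends to a simple zero $\tau$, then $\pi_j\asymp x^2$, so $\xi_j$ lies in no node. For non-real $\tau$, we have $y_j\in L^2$ exactly when $\Im\tau>0$. For real $\tau$, Lemma \ref{wronsk}(b) gives $\xi_j^*\to\tau$. Hence $\xi_j^*\equiv\xi_j$, and $y_j\in L^2$ by \eqref{selfdual}.

If $\tau$ is a triple zero, take $\gamma=\tau$ and $\rho=x^{-2/3}$. As $\rho^\dagger\prec\rho$, we have
$$(D-\tau)^k\big((1+x)e_\eta\big)=(\eta^k+o(1))\rho^k(1+x)e_\eta.$$
This gives a real node with $q(\eta)=P'''(\tau)\eta^3/6$, which accounts for the three roots tending to $\tau$.

Suppose $P$ has $t$ pairs of non-real zeros and $k_\pm$ triple zeros at which $\pm P'''>0$. Putting $a=n-N_-$ and $b=n-N_+$, we have found that
$$(a,b)=t(1,1)+k_+(2,1)+k_-(1,2).$$
In these terms \eqref{range} says that $a\leq\lceil n/2\rceil$, $b\leq\lfloor n/2\rfloor$, $a\leq2b$, and $b\leq2a$. Given such $a$ and $b$, we choose $P$ as follows, listing the multiplicities of its real zeros from right to left.
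\begin{itemize}
\item If $a=b$, take $t=a$ and $n-2a$ simple real zeros.
\item If $a>b$, take $t=2b-a$ and begin with $3,1,3,\dots,1,3$, using $k_+=a-b$ triple zeros. This uses degree $2t+4k_+-1=2a-1\leq n$.
\item If $a<b$, take $t=2a-b$ and begin with $1,3,\dots,1,3$, using $k_-=b-a$ triple zeros. This uses degree $2t+4k_-=2b\leq n$.
\end{itemize}
In the last two cases, add simple zeros on the left to bring the degree up to $n$. Since $P$ changes sign at each real zero, the triple zeros have the required signs.
\end{proof}

\begin{Corollary}
A tame symmetric expression of order $n\geq2$ satisfies $|N_+-N_-|\leq(n+1)/4$. For each $k\geq1$, the difference $k$ is attained in order $4k-1$.
\end{Corollary}

\begin{proof}
With $a,b$ as above, $|a-b|\leq\frac12\max(a,b)\leq\frac12\lceil n/2\rceil$. For $n=4k-1$, take $(a,b)=(2k,k)$.
\end{proof}

\begin{Example}
For $n\leq4$ the conditions \eqref{classical} and \eqref{range} agree. For $n=5$ the tame pairs are
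$$(5,5),\ (4,4),\ (4,3),\ (3,4),\ (3,3),\ (3,2),$$
and $(4,2)$ is missing. For $n=6$ the missing pairs are $(5,3)$ and $(3,5)$.
\end{Example}

\begin{Example}
Take $P(\xi)=\xi(\xi^2-1)^3$ in \eqref{model}. There are two real nodes, each labeled $8\eta^3$, and one root lying in no node. Thus $\nu(\lambda)=5$ on $\C_+$, while $\nu(\lambda)=3$ on $\C_-$ and on $\R\setminus\{0\}$.
\end{Example}

\section{Polynomial coefficients on the line}

We now let a symmetric expression with polynomial coefficients act on $C_c^\infty(\R)$ or, with the same closure, on the Schwartz space. The leading coefficient may vanish.

\begin{Theorem}\label{LT}
The pairs of deficiency indices of such operators are exactly the pairs of non-negative integers $(N_+,N_-)$ for which $N_+-N_-$ is even.
\end{Theorem}

We use two classical facts. First, on an open interval where $p_n\neq0$, the minimal operator has indices
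\begin{equation}\label{split}
N_\pm=\nu_{\rm left}(\pm i)+\nu_{\rm right}(\pm i)-n,
\end{equation}
where the first two terms count the solutions that are square integrable near each end \cite[Ch.~XIII]{DS}.

The second is the Hukuhara--Turrittin theorem \cite[\S19]{Wa}. For an equation of order $n$ with rational coefficients, the leading terms of the formal solutions at infinity form a set of $n$ distinct monomials
$$e^{g(x)}x^s(\log x)^k,$$
where $g$ is a polynomial without constant term in a root of $x$, $s\in\C$, and $k\geq0$ is an integer. Along any ray, and for any fixed branch of $\log x$ there, each of these monomials is asymptotic to a solution.

\begin{Lemma}\label{parity}
If $\ell$ is symmetric with rational coefficients, then the values of $\nu(i)-\nu(-i)$ at the ends $+\infty$ and $-\infty$ have the same parity.
\end{Lemma}

\begin{proof}
Consider the end $+\infty$. We have $\eps(q)\equiv\deg q\pmod 2$, and the non-real nodes come in pairs of equal degree. So Theorem \ref{VT} shows that $\nu(i)-\nu(-i)$ has the parity of the total degree $A$ of all the nodes.

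A root of $\ell-i$ lying in no node is congruent to a root of $\ell+i$, by Lemma \ref{nodes}(b). A root lying in a node is not, since its coordinate would solve both $q=i$ and $q=-i$. Thus $A$ is the number of roots of $\ell-i$ that are congruent to no root of $\ell+i$.

Let $\mathcal M_\lambda$ be the set of monomials for $\ell-\lambda$. Monomials are exponentials, and distinct monomials have incongruent frequencies. For $w\in\mathcal M_\lambda$ there are constants $c_j$ with $w-\sum c_jy_j=o(|w|)$. By Lemma \ref{count}, the frequency of $w$ must then be congruent to a root. So, up to congruence, the roots of $\ell-\lambda$ are the frequencies of the members of $\mathcal M_\lambda$, and
$$A=\#(\mathcal M_i\setminus\mathcal M_{-i}).$$
The same argument applies at $-\infty$, with $x=-t$ and $\log x=\log t+i\pi$, and it gives the same number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LT}]
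Order zero gives the pair $(0,0)$, so let $n\geq1$, and let $Z$ be the set of real zeros of $p_n$. The restriction of our operator to $C_c^\infty(\R\setminus Z)$ has finite deficiency indices. By von Neumann's formulas, passing to a symmetric extension does not change their difference. By \eqref{split}, $N_+-N_-$ is therefore the sum of $\nu(i)-\nu(-i)$ over the two sides of each point of $Z\cup\{\infty\}$.

For $x_0\in Z$, the unitary substitution $u(t)=t^{-1}y(x_0+1/t)$ produces a symmetric expression with rational coefficients and sends the two sides of $x_0$ to $\pm\infty$. By Lemma \ref{parity}, each point of $Z\cup\{\infty\}$ contributes an even number.

For the converse, the pair $(0,0)$ is attained by $D$, and changing the sign of $\ell$ interchanges the indices. So it suffices to obtain $(s+1+k,\,s+1-k)$ for $s\geq0$ and $0\leq k\leq s+1$. Choose a real polynomial $P$ whose zeros are the simple zeros $\pm i$, together with $s$ simple real zeros and $k$ real zeros of multiplicity five. Since $s\geq k-1$, we can put exactly one simple zero between consecutive zeros of multiplicity five. After multiplying $P$ by $\pm1$, we then have $P^{(5)}<0$ at all of the latter. Let
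$$\ell=DP(D)-\tfrac12\big(x^3P(D)+P(D)x^3\big).$$
This expression has order $n=s+5k+3$ and constant leading coefficient.

Consider the end $+\infty$, with $\lambda=0$. For all but finitely many $\eta$, we have $\ell e_\eta/e_\eta\sim-x^3P(\eta)$ on $\Delta(0,1)$ and $\ell e_\eta/e_\eta\sim p_nx^{3n}\eta^{n-1}(\eta-1)$ on $\Delta(0,x^3)$. So $n-1$ roots converge to the zeros of $P$, and the remaining root is asymptotic to $x^3$.

A root tending to a simple zero has $\pi_j\asymp x^3$, and the last root has $\pi_j\asymp x^{3(n-1)}$. None of these lies in a node. As in the proof of Theorem \ref{RT}, the last root and the $s$ roots tending to simple real zeros satisfy $\xi_j^*\equiv\xi_j$, so their solutions are square integrable by \eqref{selfdual}. Exactly one of the two roots tending to $\pm i$ gives a square integrable solution.

At a zero $\tau$ of multiplicity five, the data $\gamma=\tau$ and $\rho=x^{-3/5}$ give a real node with $q(\eta)=-P^{(5)}(\tau)\eta^5/5!$, for which $\eps(q)=1$. Hence
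$$\nu(i)=s+2+3k,\qquad\nu(-i)=s+2+2k.$$
The reflection $x\mapsto-x$ replaces $P(\xi)$ by $-P(-\xi)$, which has all the properties required of $P$. So the counts at $-\infty$ are the same, and \eqref{split} gives $N_\pm=s+1\pm k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven.
\newblock Maximal Hardy fields.
\newblock arXiv:2304.10846.

\bibitem{CL}
E.~A. Coddington and N.~Levinson.
\newblock {\em Theory of ordinary differential equations}.
\newblock McGraw-Hill, New York, 1955.

\bibitem{Dev}
A.~Devinatz.
\newblock The deficiency index problem for ordinary selfadjoint differential operators.
\newblock {\em Bull. Amer. Math. Soc.}, 79:1109--1127, 1973.

\bibitem{DS}
N.~Dunford and J.~T. Schwartz.
\newblock {\em Linear operators. Part II}.
\newblock Interscience, New York, 1963.

\bibitem{Ea}
M.~S.~P. Eastham.
\newblock {\em The asymptotic solution of linear differential systems}.
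\newblock Clarendon Press, Oxford, 1989.

\bibitem{EM}
W.~N. Everitt and L.~Markus.
\newblock {\em Boundary value problems and symplectic algebra for ordinary differential and quasi-differential operators}.
\newblock American Mathematical Society, Providence, RI, 1999.

\bibitem{FR}
T.~Ferguson and W.~T. Ross.
\newblock The range and valence of a real Smirnov function.
\newblock arXiv:1609.08600.

\bibitem{FSBL}
F.~Fischer, H.~Schulz-Baldes, D.~Burgarth, and D.~Lonigro.
\newblock When is a bosonic operator a Hamiltonian?
\newblock arXiv:2610.33545.

\bibitem{G1}
R.~C. Gilbert.
\newblock The deficiency index of a third order operator.
\newblock {\em Pacific J. Math.}, 68:369--392, 1977.

\bibitem{G2}
R.~C. Gilbert.
\newblock A class of symmetric ordinary differential operators whose deficiency numbers differ by an integer.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 82:117--134, 1978.

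\bibitem{Gl}
I.~M. Glazman.
\newblock On the theory of singular differential operators.
\newblock {\em Uspekhi Mat. Nauk}, 5(6):102--135, 1950.

\bibitem{He}
H.~Helson.
\newblock Large analytic functions.
\newblock In {\em Linear operators in function spaces}, volume~43 of {\em Oper. Theory Adv. Appl.}, pages 209--216. Birkh\"auser, Basel, 1990.

\bibitem{KR1}
V.~I. Kogan and F.~S. Rofe-Beketov.
\newblock On the question of the deficiency indices of differential operators with complex coefficients.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 72:281--298, 1975.

\bibitem{KR2}
V.~I. Kogan and F.~S. Rofe-Beketov.
\newblock On square-integrable solutions of symmetric systems of differential equations of arbitrary order.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 74:5--40, 1976.

\bibitem{KM}
A.~G. Kostyuchenko and K.~A. Mirzoev.
\newblock Generalized Jacobi matrices and deficiency numbers of ordinary differential operators with polynomial coefficients.
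\newblock {\em Funct. Anal. Appl.}, 33:25--37, 1999.

\bibitem{Mc}
J.~B. McLeod.
\newblock The number of integrable-square solutions of ordinary differential equations.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 17:285--290, 1966.

\bibitem{Ro}
M.~Rosenlicht.
\newblock Hardy fields.
\newblock {\em J. Math. Anal. Appl.}, 93:297--311, 1983.

\bibitem{Wa}
W.~Wasow.
\newblock {\em Asymptotic expansions for ordinary differential equations}.
\newblock Interscience, New York, 1965.

\end{thebibliography}
\end{document}
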